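\documentclass[preprint,nofootinbib,aps,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Froggatt--Nielsen messengers and Higgs pairs from a TeV flavon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the process $pp\to H_F\to hb\bar b$, where $H_F$ is the flavon of the Froggatt--Nielsen singlet model, including the vector-like quarks that generate the Yukawa operators. We compute their contribution to the flavon--gluon coupling for any holomorphic messenger sector and show that it is at least the total messenger admixture of the light quarks. For messenger chains with link scale $\Lambda$, we obtain a lower bound on the signal that holds for every charge assignment that orders the quark masses. We apply it to three benchmark scenarios with $v_s=\Lambda=1$, $1.5$ and $2.5$ TeV, for which the best earlier prediction in this channel was $5\sigma$ at a flavon mass of $800$ GeV in the first scenario. At $1$ TeV the messengers raise the rate by factors of about $10$, $7$ and $4$ for the smallest such charges. Using the published CMS projection for $3000$ fb$^{-1}$, we find an expected significance above $5\sigma$ at $1$ TeV in all three scenarios. The $5\sigma$ sensitivity extends to at least $1.6$ TeV in the first and $1.3$ TeV in the second.
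\end{abstract}

\maketitle

\section{Introduction}

The Higgs boson $h$ found at the Large Hadron Collider (LHC) \cite{discovery} has become a tool in the search for heavier particles. ATLAS and CMS have looked for resonances that decay into $hh$, mostly in final states with a $b\bar b$ pair \cite{ATLAShh,CMSreview,CMS4b}, and have projected these searches to the High Luminosity LHC (HL-LHC) \cite{CMSreview,highlights}. One candidate for such a resonance is the flavon $H_F$, the radial mode of the field $S_F$ that breaks the $U(1)_F$ symmetry of the Froggatt--Nielsen (FN) mechanism \cite{FN}. Its collider signatures have been examined in Refs.~\cite{Tsumura,BSP,diphoton}, among others.

Within the FN Singlet Model (FNSM), Ref.~\cite{signatures} analyzed the $b\bar b\gamma\gamma$, $ZZ$ and $tc$ final states, with reference masses between $800$ and $1000$ GeV. Our starting point is the study of $pp\to H_F\to hb\bar b$ by Arroyo-Ure\~na \textit{et al.}~\cite{source}. In the most favorable of their three scenarios they predict $5\sigma$ for a mass of $800$ GeV with $2500$ fb$^{-1}$, and about $3\sigma$ at $950$ GeV with $3000$ fb$^{-1}$. In both analyses the flavon is produced through the top-quark loop, whose form factor falls quickly with the flavon mass.

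The FN operators, however, come from vector-like quarks, the messengers, whose masses depend on $S_F$. Their loops give a contribution that does not fall with the flavon mass. In this work we show that this contribution has a fixed sign and a calculable minimum. In the scenarios of Ref.~\cite{source} it dominates the production. It takes all three scenarios past $5\sigma$ at $1$ TeV and doubles the mass reach of the first. In two scenarios the rate exceeds what the top loop can give for \textit{any} flavon--top coupling.

Several ingredients are known. We use the low-energy theorem of Ref.~\cite{LET}. Messenger mass matrices and their determinants were studied in Refs.~\cite{LNS,CLPZ,BCG}, and messenger chains in Ref.~\cite{chains}. The idea that removing the light modes from a determinant leaves a gluon coupling comes from composite Higgs models \cite{composite}. Vector-like quarks are known to enhance the production of a singlet \cite{singletVLQ}, and Ref.~\cite{Berger} studied a flavon with one top partner and proposed its decay to $hh$ as a discovery mode. What we add is the general bound (\ref{eq:main}), the bounds on the signal that do not depend on the choice of charges, and the resulting reach. The calculation is analytic. We simulate no events, and take the experimental sensitivity from CMS \cite{CMSreview}.

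Section~\ref{sec:model} describes the model and derives the flavon--gluon coupling. Section~\ref{sec:constraints} discusses theoretical and experimental constraints. The signal and its significance are obtained in Sec.~\ref{sec:collider}, and Sec.~\ref{sec:conclusions} concludes.

\section{The model}\label{sec:model}

\subsection{The scalar sector}

The FNSM contains the Higgs doublet $\Phi$, with neutral component $(v+\phi^0)/\sqrt2$, and a singlet $S_F=(v_s+S_R+iA_F)/\sqrt2$. Their $U(1)_F$ charges are $0$ and $1$. The potential is
\begin{equation}
V=-\frac{m_1^2}{2}\Phi^\dagger\Phi-\frac{m_2^2}{2}|S_F|^2-\frac{m_3^2}{2}\left(S_F^2+S_F^{*2}\right)
+\frac{\lambda_1}{2}(\Phi^\dagger\Phi)^2+\lambda_2|S_F|^4+\lambda_3\Phi^\dagger\Phi|S_F|^2 .
\end{equation}
We write $s=\sin\alpha$, $c=\cos\alpha$, $r=v/v_s$ and $M=M_{H_F}$. The mass eigenstates are defined by $\phi^0=c\,h+s\,H_F$ and $S_R=-s\,h+c\,H_F$. The entries of the CP-even mass matrix then satisfy
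\begin{equation}\label{eq:quartics}
\lambda_1v^2=c^2m_h^2+s^2M^2,\qquad 2\lambda_2v_s^2=s^2m_h^2+c^2M^2,\qquad \lambda_3vv_s=sc\,(M^2-m_h^2).
\end{equation}
The third derivative of $V$ gives the $H_Fhh$ coupling,\footnote{The expression for $\lambda_2$ in Refs.~\cite{signatures,source} has an additional term in $M_{A_F}^2$. It does not follow from the mass matrix, and we omit it. For $\alpha>0$ it would increase $g_{H_Fhh}$.}
\begin{align}
g_{H_Fhh}&=3\lambda_1v\,c^2s+\lambda_3v_s(c^3-2s^2c)+\lambda_3v(s^3-2c^2s)+6\lambda_2v_s\,s^2c\nonumber\\
&=\frac{sc}{v}\,(c+rs)\,(M^2+2m_h^2).\label{eq:ghh}
\end{align}
We assume $M_{A_F}>M/2$, so that $H_F\to A_FA_F$ is closed.

\subsection{The Yukawa sector}

The quark masses come from the operators
\begin{equation}\label{eq:yukawa}
-\mathcal L_Y=\rho^d_{ij}\left(\frac{S_F}{\Lambda}\right)^{q^d_{ij}}\bar Q_i\Phi\,d_j
+\rho^u_{ij}\left(\frac{S_F}{\Lambda}\right)^{q^u_{ij}}\bar Q_i\tilde\Phi\,u_j+{\rm h.c.},
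\end{equation}
with expansion parameter $\epsilon=v_s/(\sqrt2\Lambda)$. We denote the diagonal exponent of the flavor $f$ by $q_f$. As in Ref.~\cite{source}, the flavor-changing couplings are taken to be negligible.

Each mass $m_f$ is linear in $v$. Defining $\hat q_f=\partial\ln m_f/\partial\ln v_s$, the couplings of $H_F$ and $h$ in units of $m_f/v$ are
\begin{equation}\label{eq:kappa}
\kappa_f=s+\hat q_f\,rc,\qquad \kappa_f^h=c-\hat q_f\,rs .
\end{equation}
With canonical kinetic terms, Eq.~(\ref{eq:yukawa}) gives $\hat q_f=q_f$. The production rate of Ref.~\cite{source} corresponds to $\hat q_t=1$. The messengers correct the kinetic terms at order $\epsilon^2$, which equals $1/2$ when $v_s=\Lambda$.

\subsection{The messenger sector}

\subsubsection{The flavon--gluon coupling}

Heavy Dirac color triplets with masses $m_k(v_s)$ induce, at one loop, the operator \cite{LET}
\begin{equation}\label{eq:LET}
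\mathcal L_{\rm eff}=c_g\,\frac{\alpha_s}{12\pi}\,\frac{S_R}{v_s}\,G^a_{\mu\nu}G^{a\,\mu\nu},
\qquad c_g=\sum_k\frac{\partial\ln m_k}{\partial\ln v_s}.
\end{equation}
We evaluate $c_g$ at $v=0$, dropping corrections of order $v^2/m_k^2$.

We write the quark fields with a common chirality, so that the doublets enter through their conjugates. In each representation $R=Q,u,d$ there are three chiral fields $\psi$ and any number of vector-like pairs $(\Psi,\chi)$, all of definite $U(1)_F$ charge. Their mass terms are
\begin{equation}\label{eq:mess}
-\mathcal L_R=\bar\chi\left[S_F\,a\,\psi+(\mu+S_F\,b)\,\Psi\right]+{\rm h.c.}
\end{equation}
Here $a$, $b$ and $\mu$ are arbitrary complex matrices allowed by $U(1)_F$, with $\mu$ invertible. We call this sector holomorphic because, like Eq.~(\ref{eq:yukawa}), it involves $S_F$ and not $S_F^*$.

The massless modes satisfy $\Psi=-X\psi$ and have the kinetic matrix $Z_R$, where
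\begin{equation}
X=(\mu+S_Fb)^{-1}S_F\,a,\qquad Z_R=1+X^\dagger X .
\end{equation}
Let $\tan^2\theta_{R,i}$ be the three eigenvalues of $X^\dagger X$. Then $\sin^2\theta_{R,i}$ is the messenger fraction of the corresponding massless mode. With weights $w_Q=2$ and $w_u=w_d=1$, we find
\begin{equation}\label{eq:main}
c_g=\sum_Rw_R\,\frac{\partial\ln\det Z_R}{\partial\ln|S_F|^2}\ \geq\ \sum_Rw_R\sum_{i=1}^3\sin^2\theta_{R,i}.
\end{equation}

To prove the equality, note that $\mu$ connects equal charges, while $a$ and $b$ raise the charge by one unit. Hence $\mu^{-1}b$ is nilpotent and $\det(\mu+S_Fb)=\det\mu$. The rectangular mass matrix of Eq.~(\ref{eq:mess}) factorizes as $\mathcal M=(\mu+S_Fb)\,(X,\ 1)$. Therefore
\begin{equation}
\prod_km_k^2=\det\mathcal M\mathcal M^\dagger=|\det\mu|^2\det(1+XX^\dagger)=|\det\mu|^2\det Z_R .
\end{equation}
Inserting this in Eq.~(\ref{eq:LET}), with two triplets for each doublet, gives the equality.

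For the inequality we use the finite expansion
\begin{equation}
X=\sum_{n\geq1}S_F^{\,n}\,(-\mu^{-1}b)^{n-1}\mu^{-1}a .
\end{equation}
Let $F_l$ and $F_i$ be the charges of $\Psi_l$ and $\psi_i$. The entry $X_{li}$ is a monomial in $S_F$ of degree $F_l-F_i$, and it vanishes unless this degree is at least one. A nonzero minor $\det X_{IJ}$, with rows $I$ and columns $J$, is thus a monomial of degree
\begin{equation}
d_{IJ}=\sum_{l\in I}F_l-\sum_{i\in J}F_i\ \geq\ |I| .
\end{equation}
The Cauchy--Binet formula gives $\det(1+tX^\dagger X)=\sum_{|I|=|J|}t^{|I|}|\det X_{IJ}|^2$, where the empty minor equals one. It follows that
\begin{align}
\frac{\partial\ln\det Z_R}{\partial\ln|S_F|^2}
&=\frac{\sum d_{IJ}\,|\det X_{IJ}|^2}{\sum|\det X_{IJ}|^2}
\ \geq\ \frac{\sum|I|\,|\det X_{IJ}|^2}{\sum|\det X_{IJ}|^2}\nonumber\\
&=\frac{d}{dt}\ln\det(1+tX^\dagger X)\Big|_{t=1}=\sum_i\sin^2\theta_{R,i},
\end{align}
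which completes the proof.

No choice of phases or flavor structure can therefore cancel the messenger loops. Moreover, $X$ is unchanged when $a$, $b$ and $\mu$ are scaled together, so at fixed mixing $c_g$ does not depend on how heavy the messengers are.

There is also a sum rule. Substituting $\Psi=-X\psi$ in the renormalizable Higgs couplings gives Yukawa matrices $Y_{u,d}$ of the form (\ref{eq:yukawa}), with $\det Y_u\det Y_d\propto S_F^{\sum_fq_f}$. Normalizing the fields divides this product by $\prod_R(\det Z_R)^{w_R/2}$. The logarithmic derivative then gives
\begin{equation}\label{eq:sumrule}
c_g=\sum_f\,(q_f-\hat q_f).
\end{equation}
The coupling that the six quarks lose by mixing reappears in the gluon operator. In this way the light flavors contribute to gluon fusion, although their own loops are negligible.

\subsubsection{Messenger chains}

The standard way to generate Eq.~(\ref{eq:yukawa}) is to attach a chain of $q$ messengers to each quark field $\Psi_0\equiv\psi$ of charge $-q$ \cite{FN,chains}:
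\begin{equation}\label{eq:chain}
-\mathcal L=\lambda\sum_{k=1}^q\bar\chi_k\left(\Lambda\Psi_k-S_F\Psi_{k-1}\right)+{\rm h.c.}
\end{equation}
The Higgs doublet couples to the neutral ends $\Psi_q$. The massless mode has $\Psi_k=(S_F/\Lambda)^k\psi$, which reproduces Eq.~(\ref{eq:yukawa}). Here $\Lambda$ is the ratio of the mass to the coupling of a link. This identification is an assumption of our analysis, because in Eq.~(\ref{eq:yukawa}) alone a change of $\Lambda$ can be absorbed in the coefficients $\rho$.

For one chain $Z=\sum_{k=0}^q\epsilon^{2k}$, so its contribution to $c_g$ per color triplet is
\begin{equation}\label{eq:nq}
n_q=\frac{\sum_{k=0}^qk\,\epsilon^{2k}}{\sum_{k=0}^q\epsilon^{2k}} .
\end{equation}
This is the mean position of the massless mode along the chain, and it increases with $q$. It also increases if the ratio $\epsilon_j$ of any single link is raised. Indeed, its derivative with respect to $\ln\epsilon_j^2$ is the covariance of $k$ with the indicator of $k\geq j$, which is nonnegative. For $v_s=\Lambda$,
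\begin{equation}
n_0=0,\qquad n_1=\frac13,\qquad n_2=\frac47,\qquad n_3=\frac{11}{15},\qquad n_4=\frac{26}{31}.
\end{equation}

We say that the charges are \textit{ordered} if
\begin{equation}\label{eq:ordered}
q_u>q_c>q_t\geq0,\qquad q_d>q_s>q_b\geq1 .
\end{equation}
Any FN explanation of the quark masses has this property. The exponent $q_f$ may be shared between a doublet chain and a singlet chain. Since $n_q$ is increasing, $2n_1>n_2$ and $n_1+n_2>n_3$, a flavor with $q_f\geq p$ contributes at least $n_p$ for $p=1,2,3$, however the exponent is shared. Ordered charges and $v_s=\Lambda$ therefore imply
\begin{equation}\label{eq:cgmin}
c_g\ \geq\ 2n_1+2n_2+n_3=\frac{89}{35}\simeq2.54 .
\end{equation}

We use two explicit patterns, both with the charges on the right-handed quarks:
\begin{itemize}
\item \textit{Minimal}: $(q_u,q_c,q_t)=(2,1,0)$ and $(q_d,q_s,q_b)=(3,2,1)$. It saturates Eq.~(\ref{eq:cgmin}) and has $\hat q_t=0$. Reproducing the masses with $\rho$ of order one requires longer chains, which increase $c_g$.
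\item \textit{Universal}: $q_f=1$ for all six quarks. It is not ordered, but it has flavor-universal diagonal couplings, as in Ref.~\cite{source}. It gives $c_g=2$ and $\hat q_f=2/3$, in agreement with Eq.~(\ref{eq:sumrule}).
\end{itemize}

\section{Constraints on the FNSM parameter space}\label{sec:constraints}

We keep the three scenarios of Ref.~\cite{source}, listed in Table~\ref{tab:scenarios}, and take $\alpha>0$ unless stated otherwise. We consider $M\leq2$ TeV and messengers no lighter than $2$ TeV.

\begin{table}[htb]
\caption{Scenarios and derived quantities. In all cases $c=0.995$, $s=0.0999$ and $v=246$ GeV.}\label{tab:scenarios}
\begin{tabular}{|c|c|c|c|}
\hline
 & \textbf{S1} & \textbf{S2} & \textbf{S3}\\
\hline\hline
$v_s=\Lambda$ (TeV) & 1 & 1.5 & 2.5\\
$rc$ & 0.2448 & 0.1632 & 0.0979\\
$c^2(c+rs)^2$ & 1.029 & 1.013 & 1.000\\
\hline
\end{tabular}
\end{table}

\subsection{Theoretical constraints}

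Equation~(\ref{eq:quartics}) implies $\lambda_{1,2}>0$ and $\lambda_3^2<2\lambda_1\lambda_2$, so the tree-level potential is bounded from below. In our range $\lambda_1<0.92$, $\lambda_2<2.0$ and $|\lambda_3|<1.7$. These values are well inside the perturbativity and unitarity bounds used in Ref.~\cite{source}.

For a chain, $\mathcal M\mathcal M^\dagger$ is tridiagonal with constant entries, and its eigenvalues are
\begin{equation}\label{eq:spectrum}
m_k^2=\lambda^2\Lambda^2\left(1+\epsilon^2-2\epsilon\cos\frac{k\pi}{q+1}\right),\qquad k=1,\dots,q .
\end{equation}
Suppose that the lightest state of each chain of the minimal pattern lies at $2$ TeV. The largest coupling is then $\lambda=2.8$, $1.9$ and $1.1$ in \textbf{S1}, \textbf{S2} and \textbf{S3}. The sum over links $3\sum\lambda^2/(16\pi^2)$, which controls the running, is $0.9$, $0.4$ and $0.15$. Thus \textbf{S3} is weakly coupled, whereas \textbf{S1} becomes strongly coupled just above the messenger masses and is the least precise of our predictions.

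The messenger loops also drive $\lambda_2$ downward, so stability requires further bosonic states near the messenger scale. We assume that these are present. A heavy scalar whose mass grows with $|S_F|$ serves this purpose. It leaves $c_g$ unchanged if it is colorless and increases $c_g$ if it is colored.

\subsection{Experimental constraints}

\subsubsection{LHC Higgs boson data}

Through the mixing, Eq.~(\ref{eq:LET}) also changes the coupling of $h$ to gluons:
\begin{equation}\label{eq:kg}
\kappa_g^h\simeq c-(\hat q_t+c_g)\,rs .
\end{equation}
Both patterns give $\kappa_g^h=0.93$, $0.95$ and $0.97$ in \textbf{S1}, \textbf{S2} and \textbf{S3}. The inclusive signal strength is about $0.9$ in \textbf{S1} and closer to one in the other scenarios. The measured values are $1.05\pm0.06$ and $1.00\pm0.06$ \cite{portrait}. Scenario \textbf{S1} is therefore near the edge of the allowed range, and much longer chains are disfavored there.

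For $q_b=1$, Eq.~(\ref{eq:kappa}) lowers $\mathcal{BR}(h\to b\bar b)$ by less than $2\%$, which we neglect.

\subsubsection{Neutral meson mixing and direct searches}

In the two explicit patterns we choose $\rho^d$ diagonal and $\rho^u$ equal to $V_{\rm CKM}^\dagger$ times a diagonal matrix. The dependence on $S_F$ multiplies these matrices from the right by a diagonal matrix. The flavon couplings are then diagonal in the mass basis, and there is no tree-level flavon contribution to meson mixing. This alignment replaces the small off-diagonal entries assumed in Ref.~\cite{source}.

Pair-production searches exclude vector-like partners of the light quarks up to about $1.5$ TeV \cite{VLQ}. In the minimal pattern the mixing of doublets with singlets is proportional to the light quark masses and is negligible. The universal pattern has a top partner $T$, whose mixing angle with $t_L$ is $\sqrt2\,m_t/m_T$. We take $m_T\geq3.5$ TeV, which keeps this angle below $0.07$.

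\section{Collider analysis}\label{sec:collider}

The decay $H_F\to hb\bar b$ is dominated by the Higgs pole in the $b\bar b$ mass. For comparison, the contact vertex $C\simeq\hat q_bm_b/(vv_s)$ gives a width $C^2M^3/(256\pi^3)\sim10^{-5}$ GeV for $\hat q_b=1$ and $M=v_s=1$ TeV, while $\Gamma(H_F\to hh)=1.7$ GeV. We keep only the pole, so that
\begin{equation}
\sigma(pp\to H_F\to hb\bar b)=2\,\mathcal{BR}(h\to b\bar b)\,\sigma_{hh},\qquad \sigma_{hh}\equiv\sigma(gg\to H_F\to hh).
\end{equation}
The searches for resonant Higgs pairs thus apply directly to this signal.

Let $x_i=m_i^2/M^2$, $\beta_i=\sqrt{1-4x_i}$ and $\Gamma_0=M^3/(32\pi v^2)$. Equations~(\ref{eq:ghh}) and (\ref{eq:kappa}) and the standard two-body formulas \cite{Djouadi} give
\begin{equation}
\Gamma_{hh}=s^2R_h\Gamma_0,\qquad \Gamma_{WW}+\Gamma_{ZZ}=s^2P_V\Gamma_0,\qquad \Gamma_{t\bar t}=\kappa_t^2P_t\Gamma_0,
\end{equation}
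where
\begin{align}
R_h&=c^2(c+rs)^2P_h,\qquad P_h=(1+2x_h)^2\beta_h,\qquad P_t=12x_t\beta_t^3,\nonumber\\
P_V&=2\beta_W(1-4x_W+12x_W^2)+\beta_Z(1-4x_Z+12x_Z^2).
\end{align}
The remaining modes, including $gg$, contribute at the percent level and are neglected. For both patterns $\Gamma/M$ is below $1\%$ at $1$ TeV and below $3\%$ at $2$ TeV.

In units of the amplitude of one infinitely heavy quark with a Standard Model coupling, the gluon-fusion amplitude is
\begin{equation}\label{eq:amp}
\mathcal A=\kappa_tA_t+c_g\,rc,\qquad
A_t=6x_t\left[1-\frac{\beta_t^2}{4}\left(\ln\frac{1+\beta_t}{1-\beta_t}-i\pi\right)^2\right].
\end{equation}
We work in the limit of heavy messengers. A finite mass multiplies each term of $c_g$ by $1+7M^2/(120m_k^2)+\dots$, a correction of at most $1.5\%$ at $M=1$ TeV. For $q\leq3$ no mass in Eq.~(\ref{eq:spectrum}) decreases with $v_s$, so the correction is positive in both patterns. In the narrow-width approximation,
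\begin{equation}\label{eq:rate}
\sigma_{hh}=\sigma_0(M)\,\left|\kappa_tA_t+c_g\,rc\right|^2\,\frac{s^2R_h}{s^2(R_h+P_V)+\kappa_t^2P_t}.
\end{equation}

The cross section $\sigma_0$ for $\mathcal A=1$ is known at N$^3$LO. At $13$ TeV and for $0.5\leq M/{\rm TeV}\leq3$, Eq.~(3.5) of Ref.~\cite{N3LO} gives it within $1\%$ as $F(M/13\,{\rm TeV})$, where, with $L=\ln x$,
\begin{equation}
F(x)=(1-x^{1/3})^{9.71562}\;x^{-0.0040194L^3-0.0474683L^2-0.240878L-1.81243}\ {\rm pb}.
\end{equation}
Up to logarithmic scaling violations, $\sigma_0$ depends only on the ratio of $M$ to the collider energy. At $14$ TeV we use $\sigma_0=0.96\,F(M/14\,{\rm TeV})$. For $M=750$ GeV this gives $606$ fb, against $609.7$ fb in Table 1 of Ref.~\cite{N3LO}.

We use a running top mass $m_t=150$ GeV. At $750$ GeV this gives $|A_t|^2=1.04$ and $|1+A_t|^2=2.53$. The corresponding NLO ratios in the same table are $1.09$ and $2.74$, so the factorized form (\ref{eq:rate}) slightly underestimates the production there. The inputs are collected in Table~\ref{tab:inputs} and the cross sections in Table~\ref{tab:rates}.

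\begin{table}[htb]
\caption{Inputs to Eq.~(\ref{eq:rate}) at $14$ TeV, for $(m_h,m_W,m_Z)=(125,\,80.4,\,91.2)$ GeV.}\label{tab:inputs}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M$ (TeV) & $\sigma_0$ (fb) & $A_t$ & $P_h$ & $P_V$ & $P_t$\\
\hline\hline
0.8 & 492 & $0.173+0.932i$ & 1.045 & 2.807 & 0.336\\
1.0 & 231 & $0.007+0.723i$ & 1.030 & 2.875 & 0.234\\
1.3 & 86.9 & $-0.082+0.510i$ & 1.018 & 2.926 & 0.147\\
1.6 & 36.9 & $-0.105+0.377i$ & 1.012 & 2.951 & 0.100\\
2.0 & 13.3 & $-0.105+0.268i$ & 1.008 & 2.968 & 0.065\\
\hline
\end{tabular}
\end{table}

\begin{table}[htb]
\caption{Cross section $\sigma_{hh}$ in fb at $14$ TeV. ``Top loop'' means $c_g=0$ and $\hat q_t=1$.}\label{tab:rates}
\begin{tabular}{|c|l|c|c|c|c|c|}
\hline
\multicolumn{2}{|c|}{$M$ (TeV)} & 0.8 & 1.0 & 1.3 & 1.6 & 2.0\\
\hline\hline
 & top loop & 7.2 & 2.3 & 0.50 & 0.13 & 0.028\\
\textbf{S1} & universal & 29 & 12.2 & 4.3 & 1.8 & 0.67\\
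 & minimal & 52 & 23.1 & 8.4 & 3.5 & 1.27\\
\hline
 & top loop & 5.2 & 1.6 & 0.33 & 0.086 & 0.018\\
\textbf{S2} & universal & 17 & 6.3 & 2.1 & 0.85 & 0.30\\
 & minimal & 24 & 10.3 & 3.7 & 1.5 & 0.55\\
\hline
 & top loop & 3.5 & 1.0 & 0.20 & 0.051 & 0.010\\
\textbf{S3} & universal & 8.0 & 2.8 & 0.82 & 0.31 & 0.11\\
 & minimal & 9.8 & 3.9 & 1.3 & 0.54 & 0.19\\
\hline
\multicolumn{2}{|c|}{$\sigma_{\rm top}$ of Eq.~(\ref{eq:ceiling}), \textbf{S1}} & 14.1 & 5.45 & 1.64 & 0.59 & 0.17\\
\hline
\end{tabular}
\end{table}

As an example, the minimal pattern in \textbf{S3} at $1$ TeV has $\mathcal A=0.250+0.072i$ and $\mathcal{BR}(H_F\to hh)=0.249$. This gives $\sigma_{hh}=231\times0.0675\times0.249=3.9$ fb. As a check, the top-loop entries at $800$ GeV correspond to $hb\bar b$ rates of $8.3$, $6.1$ and $4.1$ fb. The leading-order values of Ref.~\cite{source} are $6.8$, $4.3$ and $3.8$ fb.

\subsection{Bounds on the signal}

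\subsubsection{Upper bound without messengers}

Setting $c_g=0$ in Eq.~(\ref{eq:rate}) and dropping the first term of the denominator gives, for every $\kappa_t$,
\begin{equation}\label{eq:ceiling}
\sigma_{hh}\big|_{c_g=0}<\sigma_{\rm top}\equiv\sigma_0\,s^2R_h\,\frac{|A_t|^2}{P_t}.
\end{equation}
A larger top coupling produces more flavons, but it also makes them decay to $t\bar t$. In \textbf{S1} and \textbf{S2} both patterns exceed this bound at every mass in Table~\ref{tab:rates}.

\subsubsection{Lower bound for ordered charges with $q_t\leq1$}

Let $1\leq M/{\rm TeV}\leq2$ and $1\leq v_s/{\rm TeV}\leq2.5$, with $\Lambda=v_s$. We show that the minimal pattern has the smallest $\sigma_{hh}$ of all ordered assignments with $q_t\leq1$. In this range $-0.11<{\rm Re}\,A_t<0.01$, $P_t<0.235$ and $R_h+P_V>3.9$.

If $q_t=0$, then $\kappa_t=s$ and ${\rm Re}\,\mathcal A>0$. The rate increases with $c_g$, and the claim follows from Eq.~(\ref{eq:cgmin}).

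If $q_t=1$, ordering gives $c_g\geq2(n_1+n_2+n_3)=344/105$, and $\kappa_t=s+2rc/3$ lies between $1.65s$ and $2.64s$. Then
\begin{equation}
{\rm Re}\,\mathcal A\geq3.20\,rc+s\,{\rm Re}\,A_t\geq1.25\left(\frac{89}{35}\,rc+s\,{\rm Re}\,A_t\right).
\end{equation}
The imaginary part is at least $1.65$ times that of the minimal pattern, so $|\mathcal A|^2$ is larger by a factor of at least $1.56$. The branching ratio is multiplied by at least
\begin{equation}
\frac{3.9+0.235}{3.9+2.64^2\times0.235}>0.74 .
\end{equation}
The product exceeds one, which proves the claim. The ``minimal'' rows of Table~\ref{tab:rates} are thus sharp lower bounds for $M\geq1$ TeV.

\subsubsection{Lower bound for an arbitrary top coupling}

We now allow any real $\kappa_t$ and either sign of $\alpha$. Put $g=c_g\,rc$ and $\delta=|{\rm Re}\,A_t|/|A_t|$. Since $2|\kappa_tg\,{\rm Re}\,A_t|\leq\delta\,(g^2+\kappa_t^2|A_t|^2)$, we have
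\begin{equation}
\sigma_{hh}\geq(1-\delta)\,\sigma_0\,s^2R_h\,\frac{g^2+\kappa_t^2|A_t|^2}{s^2(R_h+P_V)+\kappa_t^2P_t}
\geq(1-\delta)\min\left\{\frac{\sigma_0\,g^2R_h}{R_h+P_V},\ \sigma_{\rm top}\right\}.
\end{equation}
The second step holds because a ratio of two sums of positive terms is at least the smaller of the termwise ratios.

Take $M=1$ TeV, ordered charges and the same range of $v_s=\Lambda$. Then $\delta<0.01$, $R_h\geq0.96$ and $g\geq0.2489$. The two entries of the minimum are at least $3.58$ fb and $4.9$ fb. Hence
\begin{equation}\label{eq:floor}
\sigma_{hh}(M=1\ {\rm TeV})>3.5\ {\rm fb}
\end{equation}
for every ordered assignment, every top coupling and both signs of $\alpha$.

\subsection{Signal significance}

CMS has projected its combined $b\bar bb\bar b$, $b\bar b\tau\tau$ and $b\bar b\gamma\gamma$ search for a narrow spin-0 resonance produced in gluon fusion (Sec.~5.2.1 of Ref.~\cite{CMSreview}). For a mass of $1$ TeV it reports the following expected significances:
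\begin{itemize}
\item $\sigma_{hh}=3$ fb gives $5\sigma$ with $3000$ fb$^{-1}$;
\item $\sigma_{hh}=10$ fb gives about $3\sigma$ in Run 2, $4.8\sigma$ with $300$ fb$^{-1}$ and about $15\sigma$ with $3000$ fb$^{-1}$.
\end{itemize}
The flavon is a resonance of this type. By Eq.~(\ref{eq:floor}), it lies above the $5\sigma$ threshold at $1$ TeV in all three scenarios. Table~\ref{tab:Z} gives the local significances, interpolated linearly between the origin and the CMS values. The first row shows that the CMS analysis alone does not reach $5\sigma$, so the messengers are essential. For the minimal pattern, $300$ fb$^{-1}$ at $14$ TeV already gives more than $5\sigma$ in \textbf{S1} and about $5\sigma$ in \textbf{S2}.

\begin{table}[htb]
\caption{Expected significance at $M=1$ TeV for one experiment with $3000$ fb$^{-1}$, and the largest mass in Table~\ref{tab:rates} at which the minimal pattern exceeds $3$ fb.}\label{tab:Z}
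\begin{tabular}{|l|c|c|c|}
\hline
 & \textbf{S1} & \textbf{S2} & \textbf{S3}\\
\hline\hline
Top loop & $3.8\sigma$ & $2.6\sigma$ & $1.7\sigma$\\
Universal & $>15\sigma$ & $10\sigma$ & $4.6\sigma$\\
Minimal & $>15\sigma$ & $15\sigma$ & $6\sigma$\\
\hline
$5\sigma$ reach, minimal & 1.6 TeV & 1.3 TeV & 1.0 TeV\\
\hline
\end{tabular}
\end{table}

The last row assumes only that the threshold does not rise above $3$ fb between $1$ and $1.6$ TeV. This is conservative, since the background falls steeply. For instance, the CMS limit on the $b\bar bb\bar b$ rate improves from $9.74$ fb at $1$ TeV to $0.29$ fb at $3$ TeV \cite{CMS4b}.

The actual reach can be estimated by scaling the background with the gluon luminosity, following Ref.~\cite{scaling}. The background in a window of fixed relative width is then proportional to $\sigma_0/M^2$, and the threshold becomes
\begin{equation}\label{eq:scaling}
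\sigma_{5}(M)\approx3\ {\rm fb}\times\frac{1\ {\rm TeV}}{M}\sqrt{\frac{\sigma_0(M)}{\sigma_0(1\ {\rm TeV})}} .
\end{equation}
At $13$ TeV this rule predicts an improvement by a factor of $42$ between $1$ and $3$ TeV, against the factor of $34$ just quoted. It gives $\sigma_5=0.36$ fb at $2$ TeV, which the minimal pattern exceeds in \textbf{S1} and \textbf{S2}. Equation~(\ref{eq:scaling}) is only an estimate and is not used in Table~\ref{tab:Z}.

The largest rates are already within reach of existing data. At $13$ TeV and $M=1$ TeV the minimal pattern gives $18$, $8.2$ and $3.1$ fb, for expected Run 2 significances of about $5\sigma$, $2.5\sigma$ and $1\sigma$. No resonance has been established, so \textbf{S1} is disfavored at this mass, while \textbf{S3} remains a target for the HL-LHC. The scaling (\ref{eq:scaling}) suggests that Run 2 tests \textbf{S1} at more than $2\sigma$ up to $2$ TeV. Our mass reaches are therefore statements of sensitivity. We have not derived exclusion intervals from the observed limits.

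These results are subject to three further qualifications.

\textit{Accuracy.} At $750$ GeV the perturbative and parton-density uncertainties of $\sigma_0$ are each about $4\%$ \cite{N3LO}, and the latter grows with the mass. We have neglected interference with the $hh$ continuum and higher orders in $\lambda$. The rates behind the last row of Table~\ref{tab:Z} stay above the threshold unless they drop by $15\%$, $18\%$ and $23\%$. We have not used vector-boson fusion, the $WW$ and $ZZ$ modes, or a second experiment, all of which would add sensitivity.

\textit{Higgs decays.} The CMS threshold assumes Standard Model branching ratios, and a large $q_b$ lowers $\mathcal{BR}(h\to b\bar b)$. However, $q_b\geq2$ and ordering imply $c_g\geq n_1+2n_2+n_3+n_4>3.04$. For $q_t=0$ this raises $\sigma_{hh}$ by about $40\%$ or more, enough to compensate a $15\%$ loss in that branching ratio.

\textit{Other completions.} The gain is large because the scenarios have $\epsilon^2=1/2$. For $\epsilon=0.22$, Eq.~(\ref{eq:nq}) gives $c_g\geq5n_1=0.23$. This still increases the rate by a factor of at least $1.6$ for $q_t=0$ and $M=v_s=1$ TeV. If the messengers couple to both $S_F$ and $S_F^*$, Eq.~(\ref{eq:main}) need not hold. Only $|\mathcal A|\geq|\kappa_t|\,{\rm Im}\,A_t$ then remains, because $c_g$ is real.

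\section{Conclusions}\label{sec:conclusions}

We have computed the contribution of the Froggatt--Nielsen messengers to $pp\to H_F\to hb\bar b$. In any holomorphic completion the flavon--gluon coupling is at least the summed messenger fraction of the light quarks. For chains with $\Lambda=v_s$ and ordered charges it satisfies $c_g\geq89/35$.

For $\cos\alpha=0.995$ and $v_s$ between $1$ and $2.5$ TeV, a flavon of $1$ TeV then yields more than $3.5$ fb of Higgs pairs at $14$ TeV, whatever its coupling to the top quark. This is above the $5\sigma$ threshold projected by CMS for the HL-LHC. For $q_t\leq1$ and $\alpha>0$, the rate stays above that threshold up to $1.6$ TeV in \textbf{S1} and $1.3$ TeV in \textbf{S2}, compared with the $5\sigma$ point at $800$ GeV found for \textbf{S1} in Ref.~\cite{source}. The same loops lower the gluon coupling of the Higgs boson, to $3$--$7\%$ below its Standard Model value in our two patterns, which offers an independent test.

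\end{document}
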